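# A short proof of the Soave–Terracini theorems on singular Lane–Emden equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Soave and Terracini studied sign-changing solutions of $-\Delta u=\lambda_+(u^+)^{q-1}-\lambda_-(u^-)^{q-1}$ for $0<q<1$. They proved $C^{1,\alpha}$ regularity for $\alpha<q/(2-q)$, classified the vanishing orders, proved non-degeneracy, and bounded the dimension of the singular set. We give a short, self-contained proof of all these results, which also reaches the optimal exponent $\alpha=q/(2-q)$. Regularity follows from one blow-up and an elementary Radó-type lemma. Unique continuation and non-degeneracy both follow from one ordinary differential inequality.

## 1. Introduction

### 1.1. Statements

Let $N\ge2$, $0<q<1$ and $\lambda_\pm>0$. Put

$$F(s)=\frac{\lambda_+}{q}(s^+)^q+\frac{\lambda_-}{q}(s^-)^q,\qquad \gamma=\frac2{2-q},\qquad \beta=\gamma-1=\frac q{2-q}\in(0,1).$$

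Then $sF'(s)=qF(s)$ for $s\neq0$, and $q\gamma=2\beta$. We study the equation $-\Delta u=F'(u)$, whose right side is singular at $u=0$.

Following Soave and Terracini [ST], a function $u\in H^1_{\rm loc}(B_1)$ is a **good solution** if it is the weak $H^1_{\rm loc}$ limit of continuous weak solutions $u_n$ of

$$-\Delta u_n+f_n=g_n(u_n),\qquad g_n(s)=\frac{\lambda_+s^+-\lambda_-s^-}{(\varepsilon_n^2+s^2)^{1-q/2}}. \tag{1}$$

Here $0<\varepsilon_n\to0$, and the $f_n$ are bounded in $L^\infty$ and tend to $0$ almost everywhere. No minimality is assumed.

By a **solution** in a connected open set $\Omega\subset\mathbb R^N$ we mean a function $u\in C^{1,\beta}_{\rm loc}(\Omega)$ such that

$$-\Delta u=F'(u)\quad\text{in }\{u\ne0\}, \tag{2}$$

$$\int_\Omega DY\,\nabla u\cdot\nabla u-\Big(\tfrac12|\nabla u|^2-F(u)\Big)\operatorname{div}Y=0\quad\text{for all }Y\in C_c^\infty(\Omega;\mathbb R^N). \tag{3}$$

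By elliptic regularity, it makes no difference whether (2) is read classically or in distributions.

**Theorem 1.** *Let $u$ be a good solution in $B_1$. Then $(u_n)$ is bounded in $C^{1,\beta}_{\rm loc}(B_1)$, $u_n\to u$ in $C^{1,\alpha}_{\rm loc}(B_1)$ for every $\alpha<\beta$, and $u$ is a solution.*

Write $Z(u)=\{u=0\}$, $\Sigma(u)=\{u=|\nabla u|=0\}$ and $\mathcal R(u)=Z(u)\setminus\Sigma(u)$. For $x_0\in Z(u)$ let

$$H(r)=r^{1-N}\int_{\partial B_r(x_0)}u^2 .$$

The vanishing order $\mathcal V(u,x_0)$ is the number such that $\limsup_{r\to0}r^{-2b}H(r)$ equals $0$ for $b<\mathcal V(u,x_0)$ and $+\infty$ for $b>\mathcal V(u,x_0)$.

**Theorem 2.** *Let $u\not\equiv0$ be a solution in $\Omega$, for instance a nonzero good solution in $B_1$. Let $x_0\in Z(u)$.*

*(a) If $x_0\in\mathcal R(u)$, then $\mathcal V(u,x_0)=1$ and $r^{-2}H(r)$ has a finite positive limit as $r\to0$. The remainder $\Gamma(x)=u(x)-\nabla u(x_0)\cdot(x-x_0)$ satisfies $|\Gamma|\le C|x-x_0|^{1+\beta}$ and $|\nabla\Gamma|\le C|x-x_0|^\beta$ on each ball $B_R(x_0)\Subset\Omega$.*

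*(b) If $x_0\in\Sigma(u)$, then $\mathcal V(u,x_0)=\gamma$, and*

$$0<\liminf_{r\to0}r^{-2\gamma}H(r)\le\limsup_{r\to0}r^{-2\gamma}H(r)<\infty.$$

*(c) If $x_0\in\Sigma(u)$, every sequence $r_n\to0^+$ has a subsequence along which $u(x_0+r_n\,\cdot)/\sqrt{H(r_n)}$ converges in $C^{1,\alpha}_{\rm loc}(\mathbb R^N)$ for all $\alpha<\beta$. The limit is nonzero and $\gamma$-homogeneous. It satisfies (2) and (3) in $\mathbb R^N$ with $F$ replaced by $\mu F$, for some $\mu>0$.*

*(d) The set $\mathcal R(u)$ is locally a $C^{1,\beta}$ hypersurface and is dense in $Z(u)$. Moreover $\dim_{\mathcal H}Z(u)=N-1$ and $\dim_{\mathcal H}\Sigma(u)\le N-2$. If $N=2$, then $\Sigma(u)$ is locally finite.*

These statements contain the four main theorems of [ST], namely Theorems 1.2, 1.5, 1.6 and 1.7 in the arXiv numbering. The necessary hypothesis $u\not\equiv0$ is implicit there.

### 1.2. Previous work

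For $1\le q<2$, weak unique continuation is due to Soave and Weth [SW]. Rüland [R] proved strong unique continuation for $1<q<2$. Soave and Terracini [ST0] proved the analogue of Theorem 2 for $1\le q<2$. The later extensions [T] and [SoT] also concern exponents in $[1,2)$.

For $0<q<1$, the optimal regularity of *minimizers* follows from Giaquinta and Giusti [GG]. Ma [M] recently gave a short proof for nonnegative minimizers of the problem with the opposite sign. Both arguments use minimality.

For good solutions, the only proof I know is that of [ST]. It gives $C^{1,\alpha}$ for $\alpha<\beta$; the endpoint $\alpha=\beta$ is anticipated in [ST, Remark 1.3] but not proved. That proof has two parts.

* **Regularity.** An $L^\infty$ bound is followed by two successive blow-up arguments, for $C^{0,\alpha}$ and for $C^{1,\alpha}$. Each needs two auxiliary sequences, strong $H^1$ convergence, and the regularity theorem of Tavares and Terracini [TT] for segregated configurations.
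* **The nodal set.** This part imports the argument of [SW]. It also imports the analysis in [ST0] of a two-parameter family of Weiss functionals and of an auxiliary $H^1$ vanishing order. It then proves a doubling lemma and excludes harmonic blow-ups, using [TT] twice more.

### 1.3. What is new

1. One blow-up, performed directly in $C^{1,\beta}$, proves Theorem 1 with the optimal exponent. Its limit is $C^1$, so the elementary Lemma 3 replaces both the strong $H^1$ convergence and [TT].
2. The optimal exponent makes the natural rescalings compact. This removes the doubling lemma, the harmonic blow-ups and the auxiliary vanishing order.
3. If a blow-up vanishes, then $y=\log(r^{-2\gamma}H(r))$, as a function of $t=\log r$, satisfies $\dot y\ge0$ and $\ddot y+\kappa\dot y\ge ce^{-\sigma y}$ with positive constants $\kappa,c,\sigma$. A few lines of calculus rule this out. This proves non-degeneracy and unique continuation together, using only the standard Weiss energy.

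Several ingredients are borrowed, and all are proved below. Obtaining Hölder estimates from blow-up and Liouville's theorem is the method of [Si], [NTTV] and [ST]. Lemma 3 is classical [B, K]; our proof follows the viscosity approach of [JL], with a perturbation of the test function in the spirit of [IS]. The monotone energy is Weiss's [W], and Lemma 5 rearranges identities found in [SW, ST]. Combining a sign of the Weiss energy with a frequency function appears in [VW]. The first case in the proof of Proposition 7 is a version of the argument of [SW]. Section 5 is Federer's dimension reduction [F].

The proofs quote only textbook facts, such as interior elliptic regularity, Liouville's theorem and Hopf's lemma [GT].

## 2. Regularity

**Lemma 3.** *Let $w\in C^1(\Omega)$. Then $w$ is harmonic in $\Omega$ if either (i) it is harmonic off a relatively closed $C^1$ hypersurface, or (ii) it is harmonic in $\{w\neq0\}$.*

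*Proof.* (i) Locally the hypersurface is a graph $x_N=\zeta(x')$. For a test function $\varphi$ with small support, apply the divergence theorem to $\varphi\nabla w$ on $\{x_N>\zeta+\varepsilon\}$ and on $\{x_N<\zeta-\varepsilon\}$. Since $\nabla w$ is continuous, the boundary terms cancel as $\varepsilon\to0$. Thus $\int\nabla w\cdot\nabla\varphi=0$.

(ii) By (i) and the implicit function theorem, $w$ is harmonic near every point where $\nabla w\ne0$. This has the following consequence.

$(*)$ *If $P$ is smooth, $\Delta P<0$, and $w-P$ has a local maximum at $x$, then $\nabla P(x)=0$.*

Indeed, otherwise $\nabla w(x)=\nabla P(x)\neq0$, and so $\Delta(w-P)(x)>0$, which is impossible at a maximum.

Let $\psi$ be the harmonic function with the same boundary values as $w$ on a ball compactly contained in $\Omega$. Suppose that $w>\psi$ somewhere. For small $\eta>0$, the function $w-\psi+2\eta|x|^2$ has an interior maximum point $z$. Let $Q$ be the second-order Taylor polynomial at $z$ of $\psi-2\eta|x|^2+\eta|x-z|^2$. Then $w-Q$ has a strict local maximum at $z$, and $\Delta Q=-2N\eta<0$. By $(*)$, $\nabla Q(z)=0$. Choose a unit vector $e$ with $D^2Q\,e=-ae$ and $a>0$.

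Fix a small closed ball about $z$. For small $\tau>0$, the function $w-Q+\tau e\cdot x$ attains its maximum over this ball at an interior point $y$. Comparison with the value at $z$ shows that $e\cdot(y-z)\ge0$. Now $(*)$, with $P=Q-\tau e\cdot x$, gives

$$\tau=e\cdot\nabla Q(y)=-a\,e\cdot(y-z)\le0,$$

a contradiction. Hence $w\le\psi$. The same argument for $-w$ gives $w=\psi$. ∎

**Proposition 4.** *Let $u\in C^{1,\beta}(\overline{B_1})$ satisfy $\|u\|_{L^1(B_1)}\le\Lambda$ and, in distributions,*

$$|\Delta u|\le\Lambda\,(1+|u|^{q-1})\quad\text{in }\{u\neq0\}.$$

*Then $\|u\|_{C^{1,\beta}(B_{1/2})}\le C(N,q,\Lambda)$.*

*Proof.* Write $[\,\cdot\,]_D$ for the $\beta$-Hölder seminorm on $D$. Comparing $\nabla u$ with its mollification at scale $\rho$ gives

$$|\nabla u(z)|\le\rho^\beta[\nabla u]_{B_\rho(z)}+C_N\Lambda\rho^{-N-1}\qquad\text{if }B_\rho(z)\subset B_1. \tag{4}$$

Let $d(x)=1-|x|$. By (4) and the $L^1$ bound, it suffices to bound the finite quantity

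$$A(u)=\sup_{x\ne y}\ \min\{d(x),d(y)\}^{N+2}\,\frac{|\nabla u(x)-\nabla u(y)|}{|x-y|^\beta}.$$

Suppose that $A(u_n)\to\infty$ for functions $u_n$ satisfying the hypotheses. Choose points $x_n\neq y_n$ attaining at least half the supremum, with $d_n:=d(x_n)\le d(y_n)$. Put

$$r_n=|x_n-y_n|,\qquad L_n=r_n^{-\beta}|\nabla u_n(x_n)-\nabla u_n(y_n)|.$$

With $K=2^{N+3}$, we then have

$$L_n\ge L_nd_n^{N+2}\to\infty,\qquad[\nabla u_n]_{\{d>d_n/2\}}\le KL_n. \tag{5}$$

Apply (4) at $x_n$ and at $y_n$, with $\rho=\theta d_n$ and $0<\theta<1/2$. This gives

$$\Big(\frac{r_n}{d_n}\Big)^\beta\le2K\theta^\beta+\frac{2C_N\Lambda\,\theta^{-N-1}}{L_nd_n^{N+2}} .$$

Since $\theta$ is arbitrary, $r_n/d_n\to0$.

The functions $U_n(x)=u_n(x_n+r_nx)/(L_nr_n^\gamma)$ are defined on the balls $B_{d_n/(2r_n)}$, which exhaust $\mathbb R^N$. On these balls $[\nabla U_n]\le K$ by (5). Since $\gamma(q-1)=\gamma-2$, we also have

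$$|\Delta U_n|\le\Lambda\big(r_n^{2-\gamma}L_n^{-1}+L_n^{q-2}|U_n|^{q-1}\big)\quad\text{in }\{U_n\neq0\}. \tag{6}$$

Write $U_n=\ell_n+w_n$, where $\ell_n$ is the first-order Taylor polynomial of $U_n$ at $0$. By construction, $|\nabla w_n|=1$ at the unit vector $(y_n-x_n)/r_n$. Along a subsequence, $w_n\to w$ in $C^1_{\rm loc}(\mathbb R^N)$, where

$$|\nabla w(x)|\le K|x|^\beta,\qquad|\nabla w(e)|=1\ \text{ for some unit vector }e. \tag{7}$$

We claim that $w$ is harmonic. For affine $\ell$ put $\|\ell\|=|\ell(0)|+|\nabla\ell|$, and let $b_n=1/(1+\|\ell_n\|)$. Along a subsequence, $b_n\to b$ and $b_n\ell_n\to\ell$, with $b+\|\ell\|=1$. Hence

$$b_nU_n\to V:=bw+\ell\quad\text{locally uniformly}.$$

On a compact subset of $\{V\ne0\}$ we have $|U_n|\ge|b_nU_n|\ge c>0$ for large $n$. There $\Delta w_n=\Delta U_n\to0$ in $L^\infty$, by (6). So $w$ is harmonic in $\{V\neq0\}$. If $b>0$, Lemma 3(ii) shows that $V$, and hence $w$, is harmonic in $\mathbb R^N$. If $b=0$, then $\{V=0\}$ is empty or a hyperplane, and Lemma 3(i) applies. This proves the claim.

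Since $\beta<1$, Liouville's theorem and the first part of (7) give $\nabla w\equiv0$. This contradicts the second part. ∎

**Proof of Theorem 1.** For fixed $n$, the function $g_n$ is bounded. So $u_n\in W^{2,p}_{\rm loc}$ for all $p<\infty$, and in particular $u_n\in C^{1,\beta}_{\rm loc}$. We have $|g_n(s)|\le|F'(s)|\le C|s|^{q-1}$, and the weakly convergent sequence $(u_n)$ is bounded in $L^1_{\rm loc}$. Apply Proposition 4 to $u_n(z+\rho\,\cdot)$ for each ball $B_\rho(z)\Subset B_1$. This shows that $(u_n)$ is bounded in $C^{1,\beta}_{\rm loc}$. By Arzelà–Ascoli, $u\in C^{1,\beta}_{\rm loc}$ and $u_n\to u$ in $C^{1,\alpha}_{\rm loc}$ for all $\alpha<\beta$.

Passing to the limit in (1) on compact subsets of $\{u\ne0\}$ gives (2). Let $F_n(s)=\int_0^sg_n$. By dominated convergence, $F_n\to F$ locally uniformly. Multiplying (1) by $Y\cdot\nabla u_n$ and integrating by parts, we get

$$\int DY\,\nabla u_n\cdot\nabla u_n-\Big(\tfrac12|\nabla u_n|^2-F_n(u_n)\Big)\operatorname{div}Y=-\int f_n\,Y\cdot\nabla u_n .$$

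The right side tends to $0$ by dominated convergence, and (3) follows. ∎

## 3. The Weiss energy and blow-ups

Write $B=B_1$, $S=\partial B_1$, and $v_\nu=x\cdot\nabla v$ on $S$. A solution $v$ defined near $\overline B$ satisfies

$$\int_Sv\,v_\nu=\int_B\big(|\nabla v|^2-qF(v)\big), \tag{8}$$

$$\int_S\big(|\nabla v|^2-2F(v)\big)=2\int_Sv_\nu^2+\int_B\big((N-2)|\nabla v|^2-2NF(v)\big). \tag{9}$$

To prove (8), take a smooth function $\chi$ that equals $0$ near $0$ and $1$ outside $[-1,1]$. Put $\phi_\varepsilon(s)=s\chi(s/\varepsilon)$. By (2), the smooth field $\phi_\varepsilon(v)\nabla v$ has divergence $\phi_\varepsilon'(v)|\nabla v|^2-q\chi(v/\varepsilon)F(v)$. This is bounded uniformly in $\varepsilon$. It tends a.e. to $|\nabla v|^2-qF(v)$, because $\nabla v=0$ a.e. on $\{v=0\}$. The divergence theorem now gives (8).

To prove (9), take $Y=x\,\xi(|x|)$ in (3), where $\xi$ decreases smoothly from $1$ to $0$ on $[1-\varepsilon,1]$, and let $\varepsilon\to0$.

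Now let $u$ be a solution in $\Omega$ and fix $x_0\in\Omega$. Write $\delta(x)=\operatorname{dist}(x,\partial\Omega)\in(0,\infty]$. The rescalings

$$u_r(x)=r^{-\gamma}u(x_0+rx),\qquad r=e^t<\delta(x_0),$$

are again solutions. A dot denotes $d/dt$, so $\dot u_r=x\cdot\nabla u_r-\gamma u_r$. Define

$$h(t)=\int_Su_r^2=r^{-2\gamma}H(r),\qquad W(t)=\int_B\big(|\nabla u_r|^2-2F(u_r)\big)-\gamma h(t),$$

and let $\kappa=N+q\gamma=N-2+2\gamma$.

**Lemma 5.** *The function $W$ is $C^1$, the function $h$ is $C^2$, and*

$$\dot W=2\int_S\dot u_r^2, \tag{10}$$

$$\dot h=2\int_Su_r\dot u_r=2W+2(2-q)\int_BF(u_r), \tag{11}$$

$$\ddot h+\kappa\dot h=4\int_S\dot u_r^2+2\kappa W+2(2-q)\int_SF(u_r). \tag{12}$$

*Proof.* Write $v=u_r$. Since $\dot v=v_\nu-\gamma v$ on $S$, identity (11) follows from (8). Next, $\int_BF(v)=r^{-\kappa}\int_{B_r(x_0)}F(u)$, and the same holds for the squared gradient. Both integrands are continuous, so

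$$\Big(\frac d{dt}+\kappa\Big)\int_BF(v)=\int_SF(v),\qquad\Big(\frac d{dt}+\kappa\Big)\int_B|\nabla v|^2=\int_S|\nabla v|^2. \tag{13}$$

Using (13) and (9), and then (8), we obtain

$$\frac d{dt}\int_B\big(|\nabla v|^2-2F(v)\big)=2\int_Sv_\nu^2-2\gamma\int_B\big(|\nabla v|^2-qF(v)\big)=2\int_Sv_\nu\dot v .$$

Subtracting $\gamma\dot h=2\gamma\int_Sv\dot v$ gives (10). Applying $\frac d{dt}+\kappa$ to (11), and using (10) and (13), gives (12). ∎

**Lemma 6.** *Let $x_0\in\Sigma(u)$. Every sequence $r_n\to0^+$ has a subsequence along which $u_{r_n}\to v$ in $C^{1,\alpha}_{\rm loc}(\mathbb R^N)$ for all $\alpha<\beta$. Any such limit $v$, called a blow-up at $x_0$, is a $\gamma$-homogeneous solution in $\mathbb R^N$. If $v\equiv0$, then $W(t)\ge0$ for all $t<\log\delta(x_0)$.*

*Proof.* We have $u_r(0)=|\nabla u_r(0)|=0$, and the rescaling preserves the $\beta$-Hölder seminorm of the gradient. This gives compactness, with $v\in C^{1,\beta}_{\rm loc}$. Both (2) and (3) pass to the limit.

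By (10), $W$ is nondecreasing. The Weiss energy of $v$, centered at $0$, is

$$W_v(t)=\lim_nW(t+\log r_n)=\inf W .$$

It is constant, so (10) applied to $v$ gives $x\cdot\nabla v=\gamma v$. If $v\equiv0$, then $\inf W=0$. ∎

## 4. Non-degeneracy

**Proposition 7.** *If some blow-up at a point $x_0\in\Sigma(u)$ is zero, then $u\equiv0$ in $\Omega$.*

*Proof.* We first show that $u\equiv0$ in $B_{\delta(x_0)}(x_0)$. Suppose instead that $h(T)>0$ for some $T<\log\delta(x_0)$. By Lemma 6 we have $W\ge0$, and hence $\dot h\ge0$ by (11). So $\{t\le T:h(t)>0\}$ is an interval $I=(t_0,T]$, with $t_0\ge-\infty$. Below, $c$ denotes positive constants independent of $t\in I$.

Since $u\in C^{1,\beta}_{\rm loc}$ and $\nabla u(x_0)=0$, the functions $u_r$ with $t\le T$ have a common Lipschitz constant $M$ on $\overline B$. Let $m=\max_S|u_r|$, so that $m\le M$. Then $|u_r|\ge m/2$ on a spherical cap of radius $m/(2M)$, and therefore $h\ge cm^{N+1}$. Also $F(u_r)\ge c|u_r|^q\ge cm^{q-2}u_r^2$ on $S$. Hence

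$$\frac1h\int_SF(u_r)\ge cm^{q-2}\ge ch^{-\sigma},\qquad\sigma=\frac{2-q}{N+1}>0 .$$

By (11) and Cauchy–Schwarz, $\dot h^2\le4h\int_S\dot u_r^2$. Insert these two estimates and $W\ge0$ into (12). For $y=\log h$ we obtain

$$\ddot y+\kappa\dot y=\frac{\ddot h+\kappa\dot h}{h}-\frac{\dot h^2}{h^2}\ \ge\ c\,e^{-\sigma y}\qquad\text{on }I. \tag{14}$$

*Case $t_0>-\infty$.* By (14), $e^{\kappa t}\dot y$ is increasing. So $\dot y$ is bounded above on the bounded interval $I$, and $y$ is bounded below there. This contradicts $h(t_0)=0$.

*Case $t_0=-\infty$.* Let $G=e^{\sigma y}=h^\sigma$. Since $\dot h\ge0$, the function $\dot G+\kappa G$ is positive. But (14) gives

$$\frac d{dt}\big(\dot G+\kappa G\big)=\sigma e^{\sigma y}\big(\ddot y+\kappa\dot y+\sigma\dot y^2\big)\ge c\sigma .$$

Thus $\dot G+\kappa G\to-\infty$ as $t\to-\infty$, a contradiction.

So $u\equiv0$ in $B_{\delta(x_0)}(x_0)$, and the interior $O$ of $Z(u)$ is nonempty. At every $x\in O$ the blow-ups are zero, so the same argument gives $B_{\delta(x)}(x)\subset O$. Hence $O$ is relatively closed in $\Omega$, and $O=\Omega$. ∎

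**Proof of Theorem 2(a)–(c).** Part (a) is Taylor's formula for $u\in C^{1,\beta}_{\rm loc}$. In particular,

$$r^{-2}H(r)\to\int_S(\nabla u(x_0)\cdot x)^2>0.$$

Let $x_0\in\Sigma(u)$ and $r_n\to0^+$. By Lemma 6 and Proposition 7, a subsequence of $u_{r_n}$ converges to a nonzero $\gamma$-homogeneous solution $v$. Along it,

$$r_n^{-2\gamma}H(r_n)\to a^2,\qquad a:=\|v\|_{L^2(S)}\in(0,\infty).$$

Since $(r_n)$ was arbitrary, this proves (b). Moreover $u(x_0+r_n\,\cdot)/\sqrt{H(r_n)}\to v/a$, and $v/a$ satisfies (2) and (3) with $F$ replaced by $a^{q-2}F$. This proves (c). ∎

## 5. The size of the nodal set

Call a nonzero $\gamma$-homogeneous solution in $\mathbb R^N$ a **cone**. We have shown that every blow-up of a nonzero solution at a singular point is a cone. For a cone $v$, let $L(v)$ be the linear space $\{e:e\cdot\nabla v\equiv0\}$.

**Lemma 8.** *Every cone $v$ has $\dim L(v)\le N-2$. If $\tilde v$ is a blow-up of $v$ at $z\in\Sigma(v)$, then $L(\tilde v)\supset L(v)+\mathbb Rz$.*

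*Proof.* Suppose that $\dim L(v)\ge N-1$. After a rotation, $v=ax_1^\gamma$ on $\{x_1>0\}$ with $a\ne0$. Since $\gamma>1$, we have $v\Delta v>0$ there. But (2) gives $v\Delta v=-qF(v)<0$, a contradiction.

The inclusion $L(v)\subset L(\tilde v)$ is clear. For $v_r(x)=r^{-\gamma}v(z+rx)$, Euler's identity for $v$ reads $(z+rx)\cdot\nabla v_r=\gamma r\,v_r$. In the limit, $z\cdot\nabla\tilde v=0$. ∎

For $s>0$, let $\mathcal H^s_\infty(E)$ be the infimum of $\sum_i(\operatorname{diam}D_i)^s$ over countable covers $\{D_i\}$ of $E$. Open covers give the same value, and $\mathcal H^s_\infty$ has the same null sets as $\mathcal H^s$.

**Lemma 9.** *If $E\subset\Sigma(u)$ and $\mathcal H^s_\infty(E)>0$, then some blow-up $v$ of $u$ at a point of $E$ has $\mathcal H^s_\infty(\Sigma(v))>0$.*

*Proof.* There are $x_0\in E$ and $r_n\to0$ such that

$$\mathcal H^s_\infty\big(E\cap\overline{B_{r_n}(x_0)}\big)\ge r_n^s/2. \tag{15}$$

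Indeed, otherwise $E$ is a countable union of bounded sets $E'$ such that $\mathcal H^s_\infty(E\cap\overline{B_r(x)})\le r^s/2$ whenever $x\in E'$ and $r\le\operatorname{diam}E'$. Every $D\subset E'$ then has $\mathcal H^s_\infty(D)\le\frac12(\operatorname{diam}D)^s$. Summing over covers gives $\mathcal H^s_\infty(E')\le\frac12\mathcal H^s_\infty(E')$. So each $E'$ is null, a contradiction.

Pass to a subsequence with $u_{r_n}\to v$ in $C^1_{\rm loc}$. Every open cover of $\Sigma(v)\cap\overline B$ also covers $\Sigma(u_{r_n})\cap\overline B$ for large $n$. By (15), $\mathcal H^s_\infty(\Sigma(v))\ge1/2$. ∎

**Proof of Theorem 2(d).** Suppose that $\mathcal H^s_\infty(\Sigma(u))>0$ for some $s>N-2$. By Lemma 9, there is a cone $v$ with $\mathcal H^s_\infty(\Sigma(v))>0$. Choose one with $\dim L(v)$ maximal. Since $\dim L(v)\le N-2<s$, Lemma 9 applies to $v$ with $E=\Sigma(v)\setminus L(v)$. It produces a cone $\tilde v$ with $\mathcal H^s_\infty(\Sigma(\tilde v))>0$. By Lemma 8, $\dim L(\tilde v)>\dim L(v)$, a contradiction. So $\dim_{\mathcal H}\Sigma(u)\le N-2$.

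Let $N=2$. Lemma 8 shows that every cone has $\Sigma(v)=\{0\}$. Suppose that points $x_n\in\Sigma(u)\setminus\{z\}$ converge to some $z\in\Omega$. Then $z\in\Sigma(u)$, and a blow-up at $z$ along the radii $|x_n-z|$ has a singular point on $S$. This is impossible, so $\Sigma(u)$ is locally finite.

For any $N$, the implicit function theorem shows that $\mathcal R(u)$ is locally a $C^{1,\beta}$ hypersurface. Let $x_0\in Z(u)$. By parts (a) and (b), there are points $p$ arbitrarily close to $x_0$ with $u(p)\ne0$. Put $\rho=\operatorname{dist}(p,Z(u))\le|p-x_0|$. The function $|u|$ is positive and superharmonic in $B_\rho(p)\Subset\Omega$, and it vanishes at some $z\in\partial B_\rho(p)$. Hopf's lemma gives $\nabla u(z)\neq0$. Since $|z-x_0|\le2|p-x_0|$, the set $\mathcal R(u)$ is dense in $Z(u)$. In particular it is nonempty, and $\dim_{\mathcal H}Z(u)=N-1$. ∎

## 6. Two complements

**Sharpness.** By Theorem 2(b), a nonzero solution is not of class $C^{1,\alpha}$, for any $\alpha>\beta$, near a point of $\Sigma(u)$.

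**Smaller exponents.** Proposition 4 also holds with any $\alpha\in[\alpha_0,\beta]$ in place of $\beta$, where $\alpha_0>0$, with a constant $C(N,q,\Lambda,\alpha_0)$. To see this, replace $\beta$ and $\gamma$ in its proof by $\alpha_n\in[\alpha_0,\beta]$ and $1+\alpha_n$. The last term of (6) acquires the factor $r_n^{(2-q)(\beta-\alpha_n)}$, which is at most $1$ for large $n$. The gradients $\nabla w_n$ have the common modulus of continuity $K\max\{\rho^{\alpha_0},\rho^\beta\}$. This suffices both for compactness and for Liouville's theorem.

This version immediately gives the auxiliary compactness result [ST, Theorem 1.9]. Letting $\alpha\uparrow\beta$, it also shows that a function satisfying (2) and lying in $C^{1,\alpha}_{\rm loc}$ for all $\alpha<\beta$ lies in $C^{1,\beta}_{\rm loc}$. So Theorem 2 also covers the wider class of stationary solutions treated in [ST, Section 4].
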